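# Invariance principles for random walks conditioned not to intersect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider finitely many independent random walks on $\mathbb Z^d$ attracted to stable laws of index $\alpha\in(d/2,2)$, $\alpha\ne d$, with jumps in all directions. We condition prescribed pairs of them to have disjoint ranges, and prescribed ones to stay in a half-space. We prove that the rescaled system converges in law to the corresponding conditioned system of stable processes, for a finite or an infinite horizon, and also when all the walks start from the origin on the macroscopic scale. The limit processes are constructed along the way. The probability of the conditioning event is regularly varying, with an index that depends only on the constraint and on the stable laws. No moment or local regularity assumption is made on the steps.

## 1. Introduction and main results

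Caravenna and Chaumont [7] proved that conditioning a random walk to stay positive commutes with the stable scaling limit, in the whole domain of attraction. For nearest-neighbour walks on $\mathbb Z$, this conditioning is closely related to another one: two walks have disjoint ranges exactly when some level separates them. With long jumps, or in higher dimension, disjointness is a much richer constraint. The ranges may interlace at all scales, the conditioned process remembers its whole past, and no Wiener–Hopf factorization is available. In the Gaussian case this leads to the theory of intersection exponents.

Our aim is to establish the invariance principle for this conditioning in the stable case, for any number of walks and any pattern of avoidance. We first describe the conditioned processes.

### 1.1. Random walks conditioned not to intersect

Let $S=(S^1,\dots,S^p)$ be independent random walks on $\mathbb Z^d$ with step laws $\mu_1,\dots,\mu_p$. We write $\mathbb P_y$ for their law when $S_0=y$. The standing assumptions are as follows.

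* No $\mu_i$ is carried by a coset of a proper subgroup of $\mathbb Z^d$.
* For some sequence $(a_n)$ and every $i$, we have $S^i_n/a_n\Rightarrow X^i_1$. Here $X^i$ is a strictly $\alpha$-stable Lévy process whose Lévy measure charges every non-empty open set.
* The index satisfies $d/2<\alpha<2$ and $\alpha\neq d$.

For $d=1$ the condition on the Lévy measure says that $X^i$ has jumps of both signs. Symmetry is not required. The inequality $\alpha>d/2$ is the condition for independent stable processes to intersect.

A *constraint* $G$ is a graph on $\{1,\dots,p\}$ in which some vertices may be *marked*. Let $e$ be the first basis vector and $H:=\{x:x\cdot e\le0\}$. Subsets $A_1,\dots,A_p$ of $\mathbb R^d$ are *compatible* if
$$A_i\cap A_{i'}=\emptyset\ \text{ whenever } i\sim i',\qquad A_i\cap H=\emptyset\ \text{ whenever $i$ is marked}.$$
In this section every vertex is marked or has a neighbour. Let $\mathcal W$ be the set of $x\in(\mathbb R^d)^p$ such that $\{x_1\},\dots,\{x_p\}$ are compatible. With $S^i[0,n]:=\{S^i_0,\dots,S^i_n\}$, we set
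$$\tau:=\inf\{n:\ S^1[0,n],\dots,S^p[0,n]\text{ are not compatible}\},\qquad \mathbb P^{(n)}_y:=\mathbb P_y(\,\cdot\mid\tau>n).$$
Complete graphs give mutually avoiding walks, complete multipartite graphs give mutually avoiding packets, and marks give the half-space versions of these models.

### 1.2. Stable processes conditioned not to intersect

Let $\mathbf P_x$ be the law of the independent processes $X=(X^1,\dots,X^p)$ started at $x$, on the Skorohod space $\Omega:=D([0,\infty),(\mathbb R^d)^p)$. We define $\tau$ as above, using the closures of the ranges. For $x\in\mathcal W$ and $0<T<\infty$ we put
$$\mathbf P_x^{(T)}:=\mathbf P_x(\,\cdot\mid\tau>T).$$
This definition breaks down for $x=0$ and for $T=\infty$. Giving it a meaning in these cases is part of the result.

### 1.3. The invariance principle

Let $\phi_N(S)(t):=S_{\lfloor Nt\rfloor}/a_N$. For $T\in(0,\infty]$, denote by $\mathbf P^{N,T}_y$ the law of $\phi_N(S)$ under $\mathbb P_y^{(\lfloor NT\rfloor)}$.

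**Theorem 1.1.**

1. *For every lattice point $y\in\mathcal W$, the limit $\mathbb P_y^{(\infty)}:=\lim_{n}\mathbb P^{(n)}_y$ exists, in total variation on finite time intervals.*
2. *The weak limits*
$$\mathbf P_x^{(\infty)}:=\lim_{T\to\infty}\mathbf P^{(T)}_x\quad(x\in\mathcal W),\qquad \mathbf P_0^{(T)}:=\lim_{\mathcal W\ni x\to0}\mathbf P_x^{(T)}\quad(0<T\le\infty)$$
*exist on $\Omega$. Under $\mathbf P_0^{(T)}$, the closed ranges over any compact time interval in $(0,T]\cap(0,\infty)$ are a.s. compatible. The law $\mathbf P_0^{(\infty)}$ is self-similar with index $1/\alpha$.*
3. *If $y_N\in\mathcal W$ are lattice points and $y_N/a_N\to x\in\mathcal W\cup\{0\}$, then for every $T\in(0,\infty]$,*
$$\mathbf P^{N,T}_{y_N}\Longrightarrow\mathbf P^{(T)}_x,\qquad N\to\infty.$$

### 1.4. The intersection exponents

**Theorem 1.2.** *There is an exponent $\zeta\in(0,p)$, depending only on $G$ and on the laws of $X^1,\dots,X^p$, such that*
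$$\mathbf P_x(\tau>t)\sim U(x)\,t^{-\zeta}\quad(t\to\infty),\qquad \mathbb P_y(\tau>n)\sim V(y)\,L(n)\,n^{-\zeta}\quad(n\to\infty)$$
*for all $x\in\mathcal W$ and all lattice points $y\in\mathcal W$. Here $U$ and $V$ are positive and finite, and $L$ is slowly varying.*

The function $V$ extends to a function of the whole past, and $\mathbb P_y^{(\infty)}$ is the corresponding $h$-transform; see (6.2).

**Remark 1.3.** Such universality is false in the Gaussian domain of attraction. Take one planar walk that must avoid $k$ others. The Brownian exponent tends to infinity with $k$, by [16]. Suppose that the steps are centred and that $\mathbb P(|S_1|>r)$ is of order $r^{-\beta}$, with $\beta>2$. If the first walk starts with a jump of length $n^{1/2+o(1)}$, the others essentially have only to avoid its starting point. This has probability $n^{-\beta/2+o(1)}$, whatever $k$ is. A central step below is that for $\alpha<2$, under our assumptions, such strategies are always strictly suboptimal.

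The value of $\zeta$ is not computed here. The Cauchy case $\alpha=d=1$ is not covered, because the proof of Lemma 3.4 gives no polynomial bound there.

### 1.5. Background and related work

With $d=p=1$ and the vertex marked, Theorem 1.1 gives back the main theorem of [7] for the walks considered here. Higher-dimensional versions of that theorem concern exit from a cone. See Denisov and Wachtel [10] for finite variance, Bogdan, Palmowski and Wang [4] and Kyprianou, Rivero and Satitkanitkul [13] for isotropic stable processes, and Cygan, Denisov, Palmowski and Wachtel [9] for walks attracted to them. In these models the forbidden set is fixed in advance.

The closest results on disjoint ranges concern $\alpha=2$. Burdzy and Lawler [5] identified the exponents of simple random walk with the Brownian ones, and Cranston and Mountford [8] considered walks with finite variance. Lawler [14, 15] obtained estimates up to constants and related the exponent of two paths to cut times. Lawler, Schramm and Werner [16] computed the planar exponents. For the convergence of two conditioned Brownian paths see Lawler and Vermesi [17], and for simple random walks see Shiraishi [21] and Gao, Li, Panov and Shiraishi [12]. We know of no earlier construction of the conditioned processes for stable laws with jumps in all directions.

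The general scheme of separation, comparison up to constants, and coupling is Lawler's. Its usual implementation relies on continuity of paths and on strong approximation, and we have neither. We obtain separation from a discrete form of the exit estimate behind the boundary Harnack principle for jump processes [2, 3], applied to one walk at a time. The comparison up to constants is proved by induction on the number of walks.

### 1.6. Plan of the paper

* Section 2 fixes the notation and collects facts on the unconditioned walks.
* Section 3 separates the walks, and bounds large jumps and returns to the origin.
* Section 4 proves a Harnack inequality that is uniform over all pasts.
* Section 5 shows that the conditioned walks forget their past.
* Section 6 proves Theorems 1.1 and 1.2.
* Appendices A and B contain the proofs postponed from Section 2.

## 2. Preliminaries

We take $(a_n)$ increasing. It is regularly varying with index $1/\alpha$, and we use Potter's bounds [1] freely. The closed ball with centre $x$ and radius $r$ is $B(x,r)$, and $B(r):=B(0,r)$. Estimates at a scale $a_m$ are asserted for all sufficiently large $m$. Neither this threshold nor the positive constants $c,C$ depend on starting points or forbidden sets.

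### 2.1. A single walk

In this subsection $S,\mu,X$ stand for any one of the $S^i,\mu_i,X^i$. We have $\phi_N(S)\Rightarrow X$ by [22].

On a bounded time interval, $X$ stays close to zero with positive probability, and likewise close to any function consisting of one prescribed jump. Indeed, the compensated jumps smaller than $\varepsilon$ form a small martingale. What remains is a drift plus a compound Poisson process, whose jumps can cancel the drift up to $O(\varepsilon)$ and perform the prescribed jump.

It follows that the continuous density of $X_t$ is positive on a dense open set, hence everywhere by convolution. The local limit theorem [20] then gives, for each $A>0$,
$$\sup_x\mathbb P_0(S_n=x)\le Ca_n^{-d},\qquad \inf_{|x|\le Aa_n}\mathbb P_0(S_n=x)\ge c_Aa_n^{-d}.\tag{2.1}$$
The vague convergence of $n\mu(a_n\,\cdot)$ to the Lévy measure and the invariance principle give
$$\inf_{|z|\le Aa_n}\mu(B(z,a_n))\ge \frac{c_A}{n},\qquad \mathbb P_0\Big(\max_{k\le An}|S_k|\le a_n\Big)\ge c_A.\tag{2.2}$$

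The truncated first and second moments of $S_1/a_n$, and its tail, are $O(1/n)$. Hence, as in Pruitt [19], if $\varphi$ is smooth and bounded with bounded derivatives,
$$\sup_x\big|\mathbb E_x\varphi(S_1/a_n)-\varphi(x/a_n)\big|\le C_\varphi/n.\tag{2.3}$$
By optional stopping,
$$\mathbb P_0\Big(\max_{k\le m}|S_k|>\delta a_n\Big)\le C_\delta\,m/n.\tag{2.4}$$

Two further estimates are proved in Appendix B. If $|x-y|\le Aa_n$, then
$$\mathbb P_x\big(S_n=y,\ S[0,n]\subset B(x,\delta a_n)\cup B(y,\delta a_n)\big)\ge c_{A,\delta}\,a_n^{-d}.\tag{2.5}$$
If $d=1<\alpha$, $|z|\le Aa_m$ and $t\ge m$, then
$$\mathbb P_0(z\notin S[0,t])\le C_A\,\frac{m/a_m}{t/a_t}\le C_A'\,(m/t)^c.\tag{2.6}$$

### 2.2. Convergence for macroscopic starting points

The event $\{\tau>NT\}$ is sensitive to the lattice scale. The following fact, proved in Appendix A, is therefore not a formal consequence of the invariance principle.

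**Proposition 2.1.** *If $y_N/a_N\to x\in\mathcal W$ and $0<T<\infty$, then $(\phi_N(S),\mathbf 1_{\{\tau>NT\}})$ under $\mathbb P_{y_N}$ converges in law to $(X,\mathbf 1_{\{\tau>T\}})$ under $\mathbf P_x$. Moreover $\mathbf P_x(\tau>T)>0$, and $\mathbf P_x(\tau>1)\to0$ as $x\to0$.*

### 2.3. Configurations

A *configuration* $\gamma=(x_i,F_i)_{i\le p}$ consists of starting points $x_i\in\mathbb Z^d$ and finite **non-empty** forbidden sets $F_i\subset\mathbb Z^d$. Its size $|\gamma|$ is the largest norm of a point of $\bigcup_i(\{x_i\}\cup F_i)$. Under $\mathbb P_\gamma$ the walks start from $(x_i)$, and compatibility also requires $A_i\cap F_i=\emptyset$. We put
$$h_n(\gamma):=\mathbb P_\gamma(\tau>n),\qquad \mathbb P_\gamma^{(n)}:=\mathbb P_\gamma(\,\cdot\mid\tau>n),\qquad S^*_n:=\max_i\max_{k\le n}|S^i_k|.$$
Configurations with $\tau=0$ have $h_n=0$. They are excluded whenever we take ratios or condition.

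A lattice point $y\in\mathcal W$ is identified with the configuration in which $F_i$ consists of the points $y_{i'}$, $i'\sim i$, together with $0$ if $i$ is marked. This adds no constraint. In Sections 3–5 we allow $G$ to have isolated unmarked vertices.

Let $(\mathcal F_m)$ be the filtration of $S$. On $\{\tau>m\}$, let $\gamma_m$ be the configuration with starting points $S^i_m$ and forbidden sets $F_i\cup\bigcup_{i'\sim i}S^{i'}[0,m]$. Then $|\gamma_m|\le|\gamma|\vee S^*_m$, and the Markov property reads
$$\mathbb P_\gamma(\tau>m+n\mid\mathcal F_m)=\mathbf 1_{\{\tau>m\}}\,h_n(\gamma_m).$$
Under $\mathbb P^{(n)}_\gamma$, given $\mathcal F_m$ with $m\le n$, the shifted walks have law $\mathbb P^{(n-m)}_{\gamma_m}$.

## 3. Separation, large jumps and returns

For a finite path $\omega$ of one of the walks, $P(\omega)$ denotes the product of the probabilities of its steps. Given $m$, call a path *short* if it has fewer than $m$ steps and lies in $B(2a_m)$.

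### 3.1. Separating the walks

**Lemma 3.1.** *Consider one walk started at $x\in B(a_m)$, and any set $F$. Let $\Sigma$ be the sum of $P(\omega)$ over the short paths from $x$ that avoid $F$. Then, for $l\ge m$,*
$$\mathbb P_x(S[0,m]\cap F=\emptyset)\le C\,\Sigma/m,\tag{3.1}$$
$$\mathbb P_x\Big(S[0,m]\cap F=\emptyset,\ \max_{k\le m}|S_k|>a_l\Big)\le C\,\Sigma/l.\tag{3.2}$$

**Proof.** Let $\sigma$ be the minimum of $m$ and the exit time from $B(2a_m)\setminus F$, so that $\mathbb E_x\sigma=\Sigma$. Take a smooth $\varphi$ with values in $[0,1]$, equal to $0$ on $B(1)$ and to $1$ outside $B(2)$. By (2.3) and optional stopping,
$$\mathbb P_x(S_\sigma\notin F)\le\mathbb P_x(\sigma=m)+\mathbb E_x\varphi(S_\sigma/a_m)\le C\,\Sigma/m.$$
This proves (3.1). It also proves (3.2) when $a_l<4a_m$, because then $l\le Cm$.

If $a_l\ge4a_m$, the same argument with $\varphi(4\,\cdot/a_l)$ gives $\mathbb P_x(|S_\sigma|>a_l/2)\le C\Sigma/l$. On the rest of the event in (3.2), we have $S_\sigma\notin F$ and the walk moves by $a_l/2$ within $m$ steps after $\sigma$. By (2.4) this has probability at most $(C\Sigma/m)(Cm/l)$. □

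For $|\gamma|\le a_m$ define
$$Z_m(\gamma):=m^{-p}\sum\prod_{i}P(\omega^i),$$
where the sum runs over the compatible $p$-tuples of short paths starting from $(x_i)$. Set
$$D_i(m):=B(10\,i\,a_me,\ a_m),\qquad D_i^+(m):=B(10\,i\,a_me,\ 2a_m),\qquad R:=10p+2.$$
The balls $D_i^+(m)$ lie in $B(Ra_m)$. They are disjoint from each other, from $B(2a_m)$ and from $H$. We fix an integer $b\ge3$ such that $a_{2^bm}\ge Ra_m$ for large $m$.

**Lemma 3.2.** *Let $|\gamma|\le a_m$. Then $h_m(\gamma)\le CZ_m(\gamma)$. Moreover, for all integers $n_i\in[2m,3m]$ and all lattice points $y_i\in D_i(m)$, the event*
$$\big\{(S^i[0,n_i])_i\text{ compatible};\ \ S^i_{n_i}=y_i\text{ and }S^i[0,n_i]\subset B(2a_m)\cup D_i^+(m)\text{ for all }i\big\}$$
*has $\mathbb P_\gamma$-probability at least $c\,a_m^{-dp}Z_m(\gamma)$.*

**Proof.** For the first claim, apply (3.1) to the walks one after the other. At each stage all the other paths are held fixed, and $F$ is the set of points forbidden to the current walk.

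For the second claim, fix a tuple $(\omega^i)$ appearing in $Z_m(\gamma)$. Let walk $i$ follow $\omega^i$ and then jump into $D_i(m)$. By (2.2) this jump has probability at least $c/m$. Between $m$ and $3m$ steps remain until time $n_i$. By (2.5), with probability at least $ca_m^{-d}$ the walk spends them in $D_i^+(m)$ and ends at $y_i$.

The resulting paths are compatible. Different tuples give disjoint events, since $\omega^i$ is the part of $S^i$ preceding its first exit from $B(2a_m)$. □

Taking $n_i=2m$ and summing over $y$, we obtain the *doubling property*
$$h_{2m}(\gamma)\ge cZ_m(\gamma)\ge c'h_m(\gamma),\qquad|\gamma|\le a_m.\tag{3.3}$$
If $h_0(\gamma)=1$, then $Z_m(\gamma)\ge m^{-p}$, so all the $h_n(\gamma)$ are positive.

### 3.2. Removing one walk

For $m\le n$ put
$$\Lambda(m,n):=\sup_{|\gamma|\le a_m}\frac{h_n(\gamma)}{h_m(\gamma)},\qquad\lambda(m,n):=\inf_{|\gamma|\le a_m}\frac{h_n(\gamma)}{h_m(\gamma)}.$$
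A superscript $[i]$ indicates that vertex $i$ has been deleted from $G$. For the empty graph, $h=Z=\Lambda=\lambda=1$.

Let $|\gamma|\le a_m$. Let $\mathcal O_i$ be the set of short paths from $x_i$ that avoid $F_i$, and also avoid $H$ if $i$ is marked. For $\omega\in\mathcal O_i$, form $\gamma^\omega$ by deleting walk $i$ and adding the points of $\omega$ to the forbidden sets of its neighbours. Then $|\gamma^\omega|\le2a_m\le a_{8m}$, and
$$c\,h_m(\gamma)\le\frac1m\sum_{\omega\in\mathcal O_i}P(\omega)h^{[i]}_{8m}(\gamma^\omega)\le\frac1m\sum_{\omega\in\mathcal O_i}P(\omega)h^{[i]}_{m}(\gamma^\omega)\le C\,h_m(\gamma).\tag{3.4}$$
For the first inequality, bound $h_{8m}(\gamma)$ by applying (3.1) to walk $i$, and use (3.3). For the last one, apply (3.1) to the other walks. This gives the bound $CZ_m(\gamma)$, and we use (3.3) again.

**Lemma 3.3.** *If $|\gamma|\le a_m$ and $l,n\ge m$, then*
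$$\mathbb P_\gamma(S^*_m>a_l,\ \tau>n)\le C\,\frac ml\,h_m(\gamma)\,\max_i\Lambda^{[i]}(8m,n\vee8m).$$
*In particular $\mathbb P^{(m)}_\gamma(S^*_m>a_l)\le Cm/l$.*

**Proof.** Suppose that walk $i$ leaves $B(a_l)$ by time $m$. Condition on the other walks up to time $n$ and apply (3.2). This gives the bound $Cl^{-1}\sum_{\omega\in\mathcal O_i}P(\omega)h_n^{[i]}(\gamma^\omega)$. Now
$$h_n^{[i]}(\gamma^\omega)\le\Lambda^{[i]}(8m,n\vee8m)\,h_m^{[i]}(\gamma^\omega),$$
and (3.4) concludes the proof. □

### 3.3. Returns to the origin

**Lemma 3.4.** *There is $\kappa>0$ such that, for $|\gamma|\le a_m$ and $l\ge m$,*
$$\mathbb P_\gamma^{(l)}\big(\text{some walk visits }B(Ra_m)\text{ during }[l/2,l]\big)\le C(m/l)^\kappa.$$

**Proof.** We may assume $l\ge64m$. We apply the Markov property at time $\lfloor l/4\rfloor$, noting that $h_{\lfloor l/4\rfloor}(\gamma)\le Ch_l(\gamma)$ by (3.3). It then suffices to consider a single walk $S^i$, placed anywhere at that time, and to bound the probability that it makes such a visit and avoids $F_i$ until time $l$.

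A walk that visits $B(Ra_t)$ during $[s,s+t]$ is in $B((R+1)a_t)$ at time $s+t$ with conditional probability at least $c$. So (2.1) gives
$$\sup_x\mathbb P_x\big(S^i\text{ visits }B(Ra_t)\text{ during }[s,s+t]\big)\le C(a_t/a_s)^d.\tag{3.5}$$

If $\alpha<d$, cover $[l/2,l]$ by windows of length $m$. This gives the bound $C(l/m)(a_m/a_l)^d\le C(m/l)^\kappa$.

If $\alpha>d=1$, let $t:=\lfloor\sqrt{ml}\rfloor$. By (3.5), a visit during $[l-t,l]$ has probability at most $Ca_t/a_l$. After an earlier visit, the walk must avoid the non-empty set $F_i\subset B(a_m)$ for $t$ steps. By (2.6) this has probability at most $C(m/t)^c$. □

## 4. A Harnack inequality for arbitrary pasts

In this section we use dyadic times and write $\Lambda_{j,k}:=\Lambda(2^j,2^k)$ and $\lambda_{j,k}:=\lambda(2^j,2^k)$. For large $j\le s\le k$, the definitions and (3.3) give
$$\Lambda_{j,k}\le\Lambda_{j,s}\Lambda_{s,k},\qquad\lambda_{j,k}\ge\lambda_{j,s}\lambda_{s,k},\qquad c^{\,k-j}\le\lambda_{j,k}\le\Lambda_{j,k}\le1.\tag{4.1}$$
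Put
$$\overline\Lambda_u:=\limsup_{j\to\infty}\Lambda_{j,j+u},\qquad\underline\lambda_u:=\liminf_{j\to\infty}\lambda_{j,j+u}.$$
The first sequence is submultiplicative. Hence
$$\zeta:=-\lim_{u\to\infty}\frac1u\log_2\overline\Lambda_u\in[0,\infty)$$
exists, and $\overline\Lambda_u\ge2^{-u\zeta}$. Cutting $[j,k]$ into blocks of a fixed large length, we get for each $\varepsilon>0$ and all large $j$
$$\Lambda_{j,k}\le C_\varepsilon2^{-(k-j)(\zeta-\varepsilon)},\qquad k\ge j.\tag{4.2}$$

**Proposition 4.1.** *We have $\Lambda_{j,k}\le C\lambda_{j,k}$ for all large $j$ and all $k\ge j$. Moreover $\underline\lambda_u\ge c\,2^{-u\zeta}$ for all $u\geq0$.*

The proof is by induction on $p$. The statement is trivial for the empty graph, with $\zeta=0$. In Sections 4.1–4.4 we assume it for all graphs with fewer vertices than $G$.

### 4.1. Sending one walk away is strictly suboptimal

We claim that
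$$\zeta<1+\zeta^{[i]}\qquad\text{for every }i.\tag{4.3}$$

Let $m=2^j$ and $|\gamma|\le a_m$. Let $t=j+bv$ with $v\ge1$ and $t+b\le k$, and put $l=2^t$. In the sum defining $Z_l(\gamma)$, keep only the tuples with $\omega^i\in\mathcal O_i$, where $\mathcal O_i$ is defined at scale $m$. By Lemma 3.2 and (3.4), their total contribution is
$$\frac1l\sum_{\omega\in\mathcal O_i}P(\omega)Z^{[i]}_l(\gamma^\omega)\ge\frac cl\sum_{\omega\in\mathcal O_i}P(\omega)h^{[i]}_l(\gamma^\omega)\ge c'\,\frac ml\,\lambda^{[i]}_{j+3,t}\,h_m(\gamma).$$

Apply the construction of Lemma 3.2 at scale $l$ to these tuples, with all final times equal to $2l$, and sum over the endpoints. We obtain an event $E_v\subset\{\tau>2l\}$ whose probability is at least a constant times the last expression. On $E_v$ the following hold.

* The walk $S^i$ first leaves $B(2a_m)$ by a jump into $D_i(l)$. So the events $E_v$ are disjoint, by the choice of $b$.
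* We have $|\gamma_{2l}|\le Ra_l\le a_{2^bl}$.
* We have $h_{2^bl}(\gamma_{2l})\ge c$, since by (2.2) each walk may remain in its own ball $D^+_{i'}(l)$.

Thus $h_{2^k}(\gamma_{2l})\ge c\lambda_{t+b,k}$ on $E_v$. Summing over $v$,
$$\lambda_{j,k}\ge c\sum_v2^{-bv}\,\lambda^{[i]}_{j+3,\,j+bv}\ \lambda_{j+bv+b,\,k}.$$

Take $k=j+bN$, let $j\to\infty$, and use the induction hypothesis. The numbers $y_N:=2^{bN(1+\zeta^{[i]})}\underline\lambda_{bN}$ satisfy $y_0=1$ and
$$y_N\ge c\,(y_0+\dots+y_{N-2}).$$
They therefore grow exponentially. Since $\underline\lambda_u\le\overline\Lambda_u$, this proves (4.3).

### 4.2. Moving the horizon

By (4.3) we may fix $\zeta'$ with $\zeta<\zeta'<1+\min_i\zeta^{[i]}$. We then fix $\theta\in(0,1)$ and $\delta>0$ such that
$$(1-\theta)\zeta'\ge\zeta+\delta,\qquad3\delta\le\theta\kappa.$$
We claim that for $l=2^t$, $|\gamma|\le a_l$, $E\in\mathcal F_l$ and $k\ge t$,
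$$\mathbb P_\gamma(E,\ \tau>2^{k+1})\le C\,\mathbb P^{(l)}_\gamma(E)^\theta\,h_l(\gamma)\sum_{s=t}^k2^{-(s-t)(\zeta+\delta)}\Lambda_{s,k}.\tag{4.4}$$

Let $\mathsf s$ be the least $s\in[t,k)$ with $S^*_l\le a_{2^s}$, and let $\mathsf s=k$ if there is none. On $\{\tau>l,\ \mathsf s=s\}$ we have $h_{2^k}(\gamma_l)\le\Lambda_{s,k}h_{2^s}(\gamma_l)$. By the Markov property, the left side of (4.4) is at most
$$\sum_{s=t}^k\Lambda_{s,k}\,\mathbb P_\gamma(E,\ \mathsf s=s,\ \tau>2^s).$$
Each probability in this sum is at most $\mathbb P^{(l)}_\gamma(E)h_l(\gamma)$. It is also at most $C2^{-(s-t)\zeta'}h_l(\gamma)$. This is trivial for $s=t$. For $s>t$ we have $S^*_l>a_{2^{s-1}}$, and it follows from Lemma 3.3 and (4.2) for the smaller graphs. The geometric mean of the two bounds, with weights $\theta$ and $1-\theta$, gives (4.4).

### 4.3. A recursive inequality

For $A>R$, $m=2^j$ and $k>j$, define
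$$W_{j,k}:=a_m^{-dp}\sum_z h_{2^{k-1}}\big(z,B(Ra_m)\big).$$
Here each $z_i$ runs over the lattice points of $B(Aa_m)\setminus B(Ra_m)$, and every walk has forbidden set $B(Ra_m)\cap\mathbb Z^d$.

**Lemma 4.2.** *For each $A$ and $u\ge1$, the limit $w_u:=\lim_jW_{j,j+u}$ exists. For large $j$ and all $k>j$,*
$$W_{j,k}\le C_A\lambda_{j,k}.\tag{4.5}$$
*For each $\eta>0$ one can choose $K$ and $A$ such that, for large $j$ and all $k>j+K$,*
$$\Lambda_{j,k}\le CW_{j,k}+\eta\sum_{s=j+1}^k2^{-(s-j)(\zeta+\delta)}\Lambda_{s,k}.\tag{4.6}$$

**Proof.** The points at distance exactly $R$ from a compact set form a Lebesgue null set. So for almost every starting point, the distance from the origin to the range of $X^i$ up to a fixed time is a.s. different from $R$. The existence of $w_u$ now follows from Proposition 2.1 and bounded convergence.

*Proof of (4.5).* Let $|\gamma|\le a_m$. Run walk $i$ up to time $n_i$ as in Lemma 3.2, and then let it jump from $y_i$ to $z_i$. After these jumps, require the next $2^{k-1}$ steps of the walks to be compatible and to avoid $B(Ra_m)$. The earlier parts of the paths lie in $B(Ra_m)$, so $\tau>2^{k-1}$.

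Since $n_i+1$ is the exit time of $S^i$ from $B(Ra_m)$, different choices of $(n_i,y_i,z_i)_i$ give disjoint events. By (2.2), for each $z_i$,
$$\sum_{n_i=2m}^{3m}\ \sum_{y_i\in D_i(m)}\mu_i(z_i-y_i)\ge c_A.$$
Hence $h_{2^{k-1}}(\gamma)\ge c_A'h_m(\gamma)W_{j,k}$, and (3.3) yields (4.5).

*Proof of (4.6).* Let $|\gamma|\le a_m$ and $l=2^{j+K}$, with $K\ge1$. Denote by $\Gamma$ the sum in (4.6). We cover $\{\tau>2^{k+1}\}$ by three events.

(a) Some walk visits $B(Ra_m)$ during $[2^{t-1},2^t]$, for some $t\in(j+K,k]$. By (4.2) we have $h_{2^t}(\gamma)\le C2^{-(t-j)(\zeta-\delta)}h_m(\gamma)$. Lemma 3.4 and (4.4) then bound the contribution by
$$Ch_m(\gamma)\sum_{t=j+K+1}^k2^{-(t-j)(\zeta+2\delta)}\sum_{s=t}^k2^{-(s-t)(\zeta+\delta)}\Lambda_{s,k}\le C'2^{-\delta K}h_m(\gamma)\,\Gamma.$$
We choose $K$ such that $C'2^{-\delta K}\le\eta/2$.

(b) $S^*_l>Aa_m$. By (4.4) the contribution is at most
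$$C\,2^{K(\zeta+\delta)}\,\mathbb P^{(l)}_\gamma(S_l^*>Aa_m)^\theta\,h_m(\gamma)\,\Gamma.$$
By Lemma 3.3 this is at most $(\eta/2)h_m(\gamma)\Gamma$ once $A$ is large.

(c) Neither (a) nor (b) occurs. Then $\tau>m$, and $z=S_l$ is one of the points in the definition of $W_{j,k}$. The following $2^k-l\ge2^{k-1}$ steps are compatible and avoid $B(Ra_m)$. Applying the upper bound in (2.1) between times $m$ and $l$, we bound the contribution by $Ch_m(\gamma)W_{j,k}$. □

### 4.4. Proof of Proposition 4.1

We use (4.6) three times, with different values of $\eta$.

First choose $\eta$ with $\eta\sum_{v\ge1}2^{-v\delta/2}\le1/2$. Letting $j\to\infty$ in (4.5) and (4.6) gives $w_u\le C\underline\lambda_u$ and
$$\overline\Lambda_u\le C\underline\lambda_u+\eta\sum_{v=1}^u2^{-v(\zeta+\delta)}\overline\Lambda_{u-v},\qquad u>K.$$
Suppose that $\underline\lambda_u\le2^{-u(\zeta+\delta/2)}$ for all $u\ge1$. Induction on $u$ would give $\overline\Lambda_u\le C2^{-u(\zeta+\delta/2)}$, contradicting the definition of $\zeta$. So $\underline\lambda_u>2^{-u(\zeta+\delta/2)}$ for some $u\ge1$.

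By (4.1), it follows that $\lambda_{j,s}\ge c2^{-(s-j)(\zeta+\delta/2)}$ for all large $j$ and all $s\ge j$. Since $\lambda_{s,k}\le\lambda_{j,k}/\lambda_{j,s}$, we obtain
$$\sum_{s=j}^k2^{-(s-j)(\zeta+\delta)}\lambda_{s,k}\le C_1\lambda_{j,k}.\tag{4.7}$$

Next choose $\eta=1/(2C_1)$. By (4.5)–(4.7),
$$\frac{\Lambda_{j,k}}{\lambda_{j,k}}\le C+\frac12\max_{j<s\le k}\frac{\Lambda_{s,k}}{\lambda_{s,k}},\qquad k>j+K.$$
For $k\le j+K$ the ratio is bounded, by (4.1). Downward induction on $j$ gives $\Lambda_{j,k}\le C\lambda_{j,k}$.

Finally, this inequality and (4.7) show that the sum in (4.6) is at most $C\Lambda_{j,k}$. For $\eta$ small enough it can be absorbed in the left side. Thus $2^{-u\zeta}\le\overline\Lambda_u\le Cw_u\le C'\underline\lambda_u$ for $u>K$. Smaller values of $u$ are covered by (4.1). This completes the induction. □

Iterating (4.3), we also get $\zeta<p$.

**Corollary 4.3.** *Let $|\gamma|,|\gamma'|\le a_m$, $n\ge m$ and $l\ge m$. Then*
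$$h_n(\gamma)/h_m(\gamma)\le C\,h_n(\gamma')/h_m(\gamma'),\tag{4.8}$$
$$\mathbb P^{(n)}_\gamma(E)\le C\,\mathbb P^{(m)}_\gamma(E)^\theta\qquad(E\in\mathcal F_m),\tag{4.9}$$
$$\mathbb P^{(n)}_\gamma(S^*_m>a_l)\le C(m/l)^\theta,\tag{4.10}$$
$$\mathbb P^{(n)}_\gamma\big(\text{some walk visits }B(Ra_m)\text{ during }[l,n]\big)\le C(m/l)^{\theta\kappa}.\tag{4.11}$$

**Proof.** For $n\le8m$, (4.8) and (4.9) follow from (3.3). Otherwise, (3.3) allows us to round $m$ up and $n$ down to powers of $2$. Then (4.8) is Proposition 4.1, while (4.9) follows from (4.4), Proposition 4.1 and (4.7).

Lemma 3.3 and (4.9) give (4.10). For (4.11), cover $[l,n]$ by $[n/2,n]$ and the intervals $[2^vl,2^{v+1}l]$ contained in $[l,n]$. On each of them apply Lemma 3.4 and (4.9). □

## 5. Loss of memory

**Proposition 5.1.** *For every $\varepsilon>0$ there is an integer $K$ such that the following holds for all large $m$, all configurations with $|\gamma|,|\gamma'|\le a_m$, and all $n\ge N\ge Km$.*

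1. *The laws of $(S_k)_{k\ge N}$ under $\mathbb P^{(n)}_\gamma$ and $\mathbb P^{(n)}_{\gamma'}$ are within $\varepsilon$ in total variation.*
2. *We have $h_n(\gamma)/h_N(\gamma)\le(1+\varepsilon)\,h_n(\gamma')/h_N(\gamma')$.*

### 5.1. A common component

Let $n\ge2m$. Let $F^*_i$ be the set of lattice points of $B(Ra_m)\setminus D_i^+(m)$, and consider the measure on paths
$$\nu:=a_m^{-dp}\sum_{y\in\prod_iD_i(m)}\mathbb P_{(y,F^*)}(\,\cdot\,,\ \tau>n-2m).$$
It does not depend on $\gamma$. By Lemma 3.2,
$$\mathbb P_\gamma^{(n)}\big((S_{2m+k})_{k\ge0}\in\cdot\,,\ S^*_{2m}\le Ra_m\big)\ge c\,\frac{h_m(\gamma)}{h_n(\gamma)}\,\nu(\cdot).$$

Each configuration $(y,F^*)$ has size at most $a_{2^bm}$, and $h_{2^bm}(y,F^*)\ge c$ by (2.2). We deduce that $h_n(y,F^*)\ge c\,h_n(\gamma)/h_m(\gamma)$. This is immediate if $n\le2^bm$, and follows from (4.8) at scale $2^bm$ otherwise.

The right side of the last display is therefore at least $c_0$ times the normalization of $\nu$, for a constant $c_0>0$. So $\mathbb P^{(n)}_\gamma$ and $\mathbb P^{(n)}_{\gamma'}$ can be coupled in such a way that, on an event of probability $c_0$, both systems stay in $B(Ra_m)$ until time $2m$ and coincide from then on. We call this event *success*.

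### 5.2. Proof of Proposition 5.1(1)

Let $\Delta(m,N)$ be the supremum of the total variation distance in the statement, over $|\gamma|,|\gamma'|\le a_m$ and $n\ge N$. Take an integer $M\ge2$, put $l=Mm$, and let $N\ge2l$. For an event $E\in\sigma(S_k:k\ge N)$ we have
$$\mathbb P^{(n)}_\gamma(E)=\mathbb E_\gamma^{(n)}\,g(\gamma_l),$$
where $g(\xi)$ is the $\mathbb P_\xi^{(n-l)}$-probability of the event shifted by $l$.

Let $r(\xi)$ be the $\mathbb P_\xi^{(n-l)}$-probability that some walk visits $B(Ra_m)$ by time $n-l$. On success, $\gamma_l$ and $\gamma'_l$ have the same starting points, and their forbidden sets agree outside $B(Ra_m)$. The two laws then coincide when they are further conditioned to make no such visit. Consequently
$$|g(\gamma_l)-g(\gamma'_l)|\le r(\gamma_l)+r(\gamma'_l).$$
By (4.11), the right side has expectation at most $CM^{-\theta\kappa}$.

Outside success, we bound the difference by $\Delta(M^2m,N-l)$, unless one of the two configurations has size larger than $a_{M^2m}$. By (4.10) this exception has probability at most $CM^{-\theta}$. Therefore
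$$\Delta(m,N)\le(1-c_0)\,\Delta(M^2m,N-Mm)+CM^{-c}.$$
If $N/m$ is large enough in terms of $M$ and $J$, we may iterate $J$ times. This gives $\Delta(m,N)\le(1-c_0)^J+CM^{-c}/c_0$, which is as small as we wish. □

### 5.3. Proof of Proposition 5.1(2)

Fix a small $\eta>0$. Let $l=K_1m$, where $K_1$ is given by part (1) for the error $\eta^2$. Put $l'=Ml$ with $M$ large, and let $N\ge Ml'$. For a trajectory $\omega$ indexed by $[l,N]$, set
$$Q(\omega):=\mathbb P_\gamma^{(N)}\big((S_k)_{l\le k\le N}=\omega,\ S^*_l\le a_{l'}\big),$$
and define $Q'$ likewise from $\gamma'$. By part (1) and (4.10), $\sum_\omega(Q-Q')^+\le2\eta^2$ for large $M$. So the set $\mathcal B:=\{Q'<(1-\eta)Q\}$ satisfies $Q(\mathcal B)\le2\eta$.

Continue the walks freely from the end of $\omega$ until time $n$. Let $\psi(\omega)$ be the probability that they avoid $B(a_{l'})$ during $[N,n]$ and that their ranges over $[l,n]$ are compatible in the sense of Section 1.1. Together with $\tau>N$ and $S_l^*\le a_{l'}$, this implies $\tau>n$, for either configuration. Hence
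$$\frac{h_n(\gamma')}{h_N(\gamma')}\ge\sum_\omega Q'(\omega)\psi(\omega)\ge(1-\eta)\sum_{\omega\notin\mathcal B}Q(\omega)\psi(\omega).$$

The last sum equals $h_n(\gamma)/h_N(\gamma)$ times
$$\mathbb P^{(n)}_\gamma\big(S_l^*\le a_{l'},\ (S_k)_{l\le k\le N}\notin\mathcal B,\ \text{no visit to }B(a_{l'})\text{ during }[N,n]\big).$$
By (4.10), by (4.9) at time $N$, and by (4.11), this probability is at least $1-CM^{-\theta}-C\eta^\theta-CM^{-\theta\kappa}$. It remains to take $\eta$ small and $M$ large. □

## 6. Proof of the main theorems

### 6.1. Proof of Theorem 1.2

By Proposition 5.1(2), the sequence $\log(h_n(\gamma)/h_n(\gamma'))$ is Cauchy for any two configurations. Fixing a reference configuration $\gamma^0$, we may therefore define
$$V(\gamma):=\lim_{n\to\infty}h_n(\gamma)/h_n(\gamma^0)\in(0,\infty).$$

Fix $\varepsilon>0$ and apply the same proposition with $m=\lfloor N/K\rfloor$. We find $r>0$ with the following property. If $x\in\mathcal W$, $|x|<r$ and $y_N/a_N\to x$, then for all $T\ge1$ and large $N$ the two ratios
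$$\frac{h_{\lfloor NT\rfloor}(\gamma^0)}{h_N(\gamma^0)}\qquad\text{and}\qquad\frac{\mathbb P_{y_N}(\tau>NT)}{\mathbb P_{y_N}(\tau>N)}$$
agree within a factor $1+\varepsilon$. By Proposition 2.1, the second ratio tends to $\mathbf P_x(\tau>T)/\mathbf P_x(\tau>1)>0$.

As $\varepsilon$ is arbitrary, the first ratio has a positive limit for each $T\ge1$. The monotone sequence $h_n(\gamma^0)$ is thus regularly varying [1]. For $T=2^u$ the limit lies between $\underline\lambda_u$ and $\overline\Lambda_u$, so the index is $-\zeta$ by Proposition 4.1. This proves the statement on the walks.

We have also shown that
$$(1+\varepsilon)^{-1}\le T^\zeta\,\frac{\mathbf P_x(\tau>T)}{\mathbf P_x(\tau>1)}\le1+\varepsilon,\qquad x\in\mathcal W,\ |x|<r,\ T\ge1.\tag{6.1}$$
In particular $\zeta$ is determined by $G$ and the stable laws. By scaling, (6.1) says that $\log(t^\zeta\mathbf P_x(\tau>t))$ is Cauchy as $t\to\infty$, for each $x\in\mathcal W$. This gives $U(x)\in(0,\infty)$. Finally, $\mathbf P_x(\tau>t)\to0$ by Proposition 2.1 and scaling, so $\zeta>0$. □

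### 6.2. The infinite horizon

Let $|\gamma|\le a_m$ and $n\ge N\ge m$. On $\mathcal F_m$, the density of $\mathbb P^{(n)}_\gamma$ with respect to $\mathbb P^{(N)}_\gamma$ is proportional to $h_{n-m}(\gamma_m)/h_{N-m}(\gamma_m)$.

By (4.10), choose $M$ such that $\{S_m^*\le a_{Mm}\}$ has probability at least $1-\varepsilon$ under both laws. On this event the density varies by a factor at most $1+\varepsilon$ once $N-m\ge KMm$, by Proposition 5.1(2). We conclude:

(∗) *For each $\varepsilon>0$ there is $K'$ such that, for large $m$ and $|\gamma|\le a_m$, the laws $\mathbb P^{(n)}_\gamma$, $n\ge K'm$, are within $3\varepsilon$ of each other in total variation on $\mathcal F_m$.*

This proves Theorem 1.1(1). Taking the limit for each trajectory of length $m$, and using regular variation, we identify the law:
$$\mathbb P_\gamma^{(\infty)}(E)=\frac1{V(\gamma)}\,\mathbb E_\gamma\big(V(\gamma_m)\,\mathbf 1_E\,\mathbf 1_{\{\tau>m\}}\big),\qquad E\in\mathcal F_m.\tag{6.2}$$

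### 6.3. Proof of Theorem 1.1(2) and (3)

Equip $\Omega$ with the complete Skorohod metric of [11, Section 3.5]. For every $t$, the distance between $\omega$ and $\omega'$ is at most $\sup_{s\le t}|\omega_s-\omega'_s|+e^{-t}$. Let $\pi$ be the associated Prokhorov metric, which is also complete. We need three facts.

**(A)** *If $y_N/a_N\to x\in\mathcal W$ and $T<\infty$, then $\mathbf P^{N,T}_{y_N}\Rightarrow\mathbf P_x^{(T)}$.* This follows from Proposition 2.1.

**(B)** *Given $\varepsilon,A>0$, there is $T_0$ such that $\pi(\mathbf P_y^{N,T},\mathbf P_y^{N,T'})\le\varepsilon$ for large $N$, all $|y|\le Aa_N$ and all $T,T'\in[T_0,\infty]$.* This is (∗), with $m$ a large multiple of $N$.

**(C)** *Given $\varepsilon,T_1>0$, there is $r>0$ such that $\pi(\mathbf P_y^{N,T},\mathbf P_{y'}^{N,T})\le3\varepsilon$ for large $N$, all $|y|,|y'|\le ra_N$ and all $T\in[T_1,\infty]$.*

To prove (C), let first $T<\infty$. By (4.10) we can choose $s<T_1$ such that, for small $r$, each rescaled system stays within $\varepsilon$ of the origin up to time $s$ with probability at least $1-\varepsilon$. Decrease $r$ so that Proposition 5.1(1) applies with $m=\lfloor sN/K\rfloor$. The two rescaled systems can then be coupled to coincide after time $s$, with probability at least $1-\varepsilon$. This gives (C), uniformly in $T$. The case $T=\infty$ follows by letting $T\to\infty$ for fixed $N$.

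By (A) and (B), for $x\in\mathcal W$ the family $\mathbf P_x^{(T)}$ is Cauchy as $T\to\infty$, and (A) extends to $T=\infty$. By this extension and (C), for each $T\in(0,\infty]$ the family $\mathbf P^{(T)}_x$ is Cauchy as $x\to0$. A further application of (C) shows that $\mathbf P^{N,T}_{y_N}$ converges to the same limit whenever $y_N/a_N\to0$. All the convergences are proved.

Scaling maps $\mathbf P_x^{(\infty)}$ to $\mathbf P_{cx}^{(\infty)}$. Letting $x\to0$ shows that $\mathbf P_0^{(\infty)}$ is self-similar.

Finally, total variation distance is lower semicontinuous under weak convergence, so Proposition 5.1(1) and (∗) pass to the scaling limit. Consider a time interval $[s,t]\subset(0,\infty)$ whose endpoints lie outside a countable set. On it, $\mathbf P_0^{(T)}$ is arbitrarily close in total variation to $\mathbf P_x^{(T')}$, where $x$ is small, $T'=T$ if $T<\infty$, and $T'$ is large and finite otherwise. This gives the compatibility of the ranges. □

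## Appendix A. Convergence of the non-intersection event

Here $S$ and $S'$ denote two distinct walks of the system.

**Lemma A.1.** *For each $\eta>0$ there is $\varepsilon>0$ such that, for large $n$ and $|S_0-S_0'|\le\varepsilon a_n$,*
$$\mathbb P(S[0,n]\cap S'[0,n]=\emptyset)\le\eta.$$

**Proof.** We begin with the usual second moment argument; compare [18]. Suppose that $|S_0-S'_0|\le a_n$, and let $I:=\#\{(s,t)\in[0,n]^2:S_s=S'_t\}$. By (2.1), $\mathbb EI\ge cn^2a_n^{-d}$.

Let $g(x):=\sum_{s\le n}\mathbb P_0(S_s=x)$, and define $g'$ likewise. Since $d<2\alpha$,
$$\|g\|_2^2\le C\sum_{s,t\le n}a_{s\vee t\vee1}^{-d}\le C'n^2a_n^{-d}.$$
The expected product of the numbers of visits of $S$ to $x$ and to $y$ is at most $g(x-S_0)g(y-x)+g(y-S_0)g(x-y)$. By the Cauchy–Schwarz inequality, $\mathbb EI^2\le4\|g\|_2^2\|g'\|_2^2$. Hence $\mathbb P(I>0)\ge c_1>0$.

Now put $t_v:=\lfloor nK^{v-J}\rfloor$ for $0\le v\le J$, and let $\varepsilon$ be small in terms of $K$ and $J$. By (2.4), the distance between the walks at time $t_v$ exceeds $a_{t_{v+1}-t_v}$ with probability at most $C/K$. When it does not, their ranges over $[t_v,t_{v+1}]$ meet with conditional probability at least $c_1$. The probability in the statement is thus at most $(1-c_1)^J+CJ/K$. Choose $J$ and then $K$. □

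The next lemma says that near misses are unlikely. Its proof iterates a maximal inequality in two parameters, in the manner of Cairoli [6].

**Lemma A.2.** *For $0<T'<T$ and $\eta>0$ there is $\varepsilon>0$ such that, for large $N$ and all starting points,*
$$\mathbb P\big(S[0,NT]\cap S'[0,NT]=\emptyset,\ \operatorname{dist}(S[0,NT'],S'[0,NT'])\le\varepsilon a_N\big)\le2\eta.$$

**Proof.** Let $E$ be the non-intersection event in the statement. Let $(\mathcal G_s)$ and $(\mathcal G_t')$ be the filtrations of the two walks, and put $M_{s,t}:=\mathbb P(E\mid\mathcal G_s\vee\mathcal G_t')$. By Lemma A.1 we can choose $\varepsilon$ such that $M_{s,t}\le\eta^2$ whenever $s,t\le NT'$ and $|S_s-S_t'|\le\varepsilon a_N$.

Let $E':=\{\min_{s\le NT}M_{s,\infty}>\eta\}$. Optional stopping gives $\mathbb P(E\setminus E')\le\eta$. By the independence of the walks,
$$M_{s,t}=\mathbb E(M_{s,\infty}\mid\mathcal G_\infty\vee\mathcal G'_t)\ge\eta\,\mathbb P(E'\mid\mathcal G_\infty\vee\mathcal G_t').$$
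A near miss therefore forces the martingale $\mathbb P(E'\mid\mathcal G_\infty\vee\mathcal G'_t)$ to take a value at most $\eta$. By optional stopping again, the probability that this happens and $E'$ occurs is at most $\eta$. □

**Proof of Proposition 2.1.** Positivity holds because the processes may stay near their starting points.

We next show that $\mathbf P_x(\tau=T)=0$, treating each mark and each edge separately. For a mark, this holds because $T$ is a.s. a continuity time and the infimum of $X^i\cdot e$ over $[0,T]$ has no atoms.

For an edge, let $\tau'$ be the first time at which the two closed ranges meet. The measure $\int\mathbf P_x(\tau'\in\cdot)\,dx$ has at most countably many atoms. By scaling, it has none in $(0,\infty)$. So for each $t>0$ we have $\mathbf P_x(\tau'=t)=0$ for almost every $x$.

Now fix $x$. On $\{\tau'=T\}$, a.s. one process lies at time $T$ in the closed range of the other, and not at the other's starting point. Hence, for some rational $s\in(0,T)$, the ranges counted from time $s$ first meet at time $T$. This has probability zero, by the Markov property and the absolute continuity of the law of $X_s$.

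By Skorohod's representation we may assume that $\phi_N(S)\to X$ a.s. At each fixed time, the rescaled ranges then converge a.s. in the Hausdorff distance. On $\{\tau(X)>T\}$, it follows that $\tau(S)>NT$ for large $N$.

On $\{\tau(X)<T'\}$, where $T'<T$, there are two possibilities.

* The closed range of a marked process over $[0,T']$ meets $H$. Then it a.s. meets the interior of $H$, so $\tau(S)\le NT$ for large $N$.
* Two neighbouring walks have ranges at distance $o(a_N)$ by time $NT'$. By Lemma A.2, the probability that this occurs together with $\tau(S)>NT$ tends to $0$.

Letting $T'\uparrow T$ proves the joint convergence.

The last assertion follows from Lemma A.1 and this convergence if $G$ has an edge. Otherwise some vertex $i$ is marked, and we use that $X^i\cdot e$, started at $0$, takes negative values immediately. □

## Appendix B. Two estimates for a single walk

**Proof of (2.5).** Let $t=\lfloor\varepsilon n\rfloor$, with $\varepsilon$ so small that $a_t\le\delta a_n/2$. For $|w-y|\le a_t$, (2.1) gives $\mathbb P_w(S_t=y)\ge ca_t^{-d}$.

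Suppose that such a path leaves $B(y,\delta a_n)$. Then either its first half, or its second half read backwards, moves by at least $\delta a_n/2$. Apply (2.4) to that half and the upper bound in (2.1) to the other. These paths have total probability at most $C_\delta\,\varepsilon\,a_t^{-d}$. We fix $\varepsilon$ with $C_\delta\varepsilon\le c/2$.

It remains to bring the walk from $x$ to $B(y,a_t)$ in $n-t$ steps, inside the union of the two balls. The probability of this is bounded below, by the invariance principle, the support property of Section 2.1, and compactness in $(y-x)/a_n$. □

**Proof of (2.6).** Put $q=1-1/t$ and $g(z):=\sum_kq^k\mathbb P_0(S_k=z)$. If $T_z$ is the hitting time of $z$, then $\mathbb E_0q^{T_z}=g(z)/g(0)$. Since $g(-z)\le g(0)$, and with $\hat\mu$ the characteristic function of a step,
$$(1-q^t)\,g(0)\,\mathbb P_0(T_z>t)\le2g(0)-g(z)-g(-z)\le\frac1\pi\int_{-\pi}^\pi\frac{1-\cos zu}{1-|\hat\mu(u)|}\,du.$$
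The function $1-|\hat\mu|$ is positive on $(0,\pi]$ and regularly varying at $0$ with index $\alpha$. It is of order $1/m$ at $u=1/a_m$. Split the integral at $|u|=1/a_m$ and use $1-\cos zu\le\min(2,z^2u^2)$. Since $1<\alpha<2$, Karamata's theorem bounds it by $C_A\,m/a_m$. Finally, $g(0)\ge ct/a_t$ by (2.1). □

## References

[1] N. H. Bingham, C. M. Goldie and J. L. Teugels. *Regular Variation*. Cambridge Univ. Press, 1987.

[2] K. Bogdan, T. Kulczycki and M. Kwaśnicki. Estimates and structure of α-harmonic functions. *Probab. Theory Related Fields* **140** (2008).

[3] K. Bogdan, T. Kumagai and M. Kwaśnicki. Boundary Harnack inequality for Markov processes with jumps. arXiv:1207.3160.

[4] K. Bogdan, Z. Palmowski and L. Wang. Yaglom limit for stable processes in cones. arXiv:1612.03548.

[5] K. Burdzy and G. F. Lawler. Non-intersection exponents for Brownian paths. Part I: Existence and an invariance principle. *Probab. Theory Related Fields* **84** (1990) 393–410.

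[6] R. Cairoli. Une inégalité pour martingales à indices multiples et ses applications. *Séminaire de Probabilités IV*, Springer, 1970.

[7] F. Caravenna and L. Chaumont. Invariance principles for random walks conditioned to stay positive. *Ann. Inst. H. Poincaré Probab. Statist.* **44** (2008).

[8] M. Cranston and T. Mountford. An extension of a result of Burdzy and Lawler. *Probab. Theory Related Fields* **89** (1991).

[9] W. Cygan, D. Denisov, Z. Palmowski and V. Wachtel. Stable random walks in cones. arXiv:2409.18200.

[10] D. Denisov and V. Wachtel. Random walks in cones. *Ann. Probab.* **43** (2015).

[11] S. N. Ethier and T. G. Kurtz. *Markov Processes: Characterization and Convergence*. Wiley, 1986.

[12] Y. Gao, X. Li, P. Panov and D. Shiraishi. Scaling limit of the occupation measure of random walk cut points. arXiv:2310.09592.

[13] A. E. Kyprianou, V. Rivero and W. Satitkanitkul. Stable Lévy processes in a cone. arXiv:1804.08393.

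[14] G. F. Lawler. Hausdorff dimension of cut points for Brownian motion. *Electron. J. Probab.* **1** (1996), no. 2.

[15] G. F. Lawler. Cut times for simple random walk. *Electron. J. Probab.* **1** (1996), no. 13.

[16] G. F. Lawler, O. Schramm and W. Werner. Values of Brownian intersection exponents, I and II. *Acta Math.* **187** (2001).

[17] G. F. Lawler and B. Vermesi. Fast convergence to an invariant measure for non-intersecting 3-dimensional Brownian paths. *ALEA* **9** (2012).

[18] J.-F. Le Gall and J. Rosen. The range of stable random walks. *Ann. Probab.* **19** (1991).

[19] W. E. Pruitt. The growth of random walks and Lévy processes. *Ann. Probab.* **9** (1981).

[20] E. L. Rvačeva. On domains of attraction of multi-dimensional distributions. *Select. Transl. Math. Statist. Probab.* **2** (1962).

[21] D. Shiraishi. Two-sided random walks conditioned to have no intersections. *Electron. J. Probab.* **17** (2012), no. 18.

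[22] A. V. Skorohod. Limit theorems for stochastic processes with independent increments. *Theory Probab. Appl.* **2** (1957).
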